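\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\W}{\mathsf W_2}
\newcommand{\K}{\mathsf K}
\newcommand{\E}{\mathbf E}
\newcommand{\Id}{\mathbf I}
\newcommand{\Mav}{M_{\mathsf{av}}}
\newcommand{\Mx}{M_\infty}
\newcommand{\kav}{\varkappa_{\mathsf{av}}}
\newcommand{\kx}{\varkappa_\infty}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{The Sharp Bias of Langevin Monte Carlo under Average Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the worst-case bias of Langevin Monte Carlo for an $m$-strongly convex potential on $\mathbb R^p$ with global smoothness $\Mx$ and average smoothness $\Mav$. For step sizes $h\le1/\Mx$, the squared Wasserstein bias is of order $h^2\Mx\Mav p/m$ and the Kullback--Leibler bias is of order $h^2\Mx\Mav p$. No third derivative is needed. We prove matching upper and lower bounds on the whole stability range $0<h<2/\Mx$. The finite-time guarantees follow from a one-step variational inequality whose remainder is cubic in $h$, obtained by retaining the Fisher information dissipated during the Gaussian step. This inequality also covers variable step sizes, convex potentials, and nonconvex potentials under a log-Sobolev inequality. Under strong convexity or a log-Sobolev inequality, it reduces the number of iterations needed for Kullback--Leibler accuracy $\eps^2$ from order $p/\eps^2$ to order $\sqrt p/\eps$, up to logarithms.
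\end{abstract}

\section{Introduction}

Langevin Monte Carlo (LMC) samples approximately from a density $\pi\propto e^{-f}$ on $\mathbb R^p$ by alternating gradient steps and Gaussian perturbations. With a constant step size $h$, the law $\nu_k$ of its $k$th iterate converges to a limit $\pi_h\neq\pi$. The size of this bias determines how large $h$ may be, and hence the cost of the method.

Suppose that $f$ is $m$-strongly convex, that $\nabla f$ is $\Mx$-Lipschitz, and that $h\le1/\Mx$. Dalalyan and Karagulyan \cite[Theorem 1]{DK26} proved that
\begin{equation}\label{DK}
\W^2(\nu_k,\pi)\le e^{-2mkh}\,\W^2(\nu_0,\pi)+\frac{(\Mav+m)hp}{2m},
\end{equation}
where $\Mav$ is the average coordinate-wise smoothness, which can be almost $p$ times smaller than $\Mx$. Pedrotti and Whalley \cite[Theorem 1]{PW26} later proved, for $f\in C^2$, that
\begin{equation}\label{PW}
\W^2(\pi_h,\pi)\le 36\,h^2\Mx^2\,p/m .
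\end{equation}
Neither bound implies the other. For Gaussian targets the squared bias is of order $h^2\Mav p$, which can be far below both. This leaves open the true worst-case order, and whether $\Mx$ has to appear in it. It is also natural to ask whether a bound quadratic in $h$ holds for the Kullback--Leibler divergence, which controls total variation as well as $\W$. This paper answers these questions.

\subsection{Contributions and overview}

We first show that the discretization term in \eqref{DK} can be multiplied by a factor of order $h\Mx$. The result also improves \eqref{PW} by the factor $\Mx/\Mav$. It is derived from a one-step inequality that gives, at the same time, a Kullback--Leibler error of order $h^2\Mx\Mav p$ for the last iterate.

Second, we identify the worst-case bias for every stable step size. If $p\ge2$, $\Mav\ge8m$ and $0<h<2/\Mx$, then, up to universal constants,
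\[
\sup_f \mathrm{KL}(\pi_h\|\pi)\asymp\frac{h^2\Mx\Mav p}{2-h\Mx},\qquad
\sup_f \W^2(\pi_h,\pi)\asymp h^2\Mav p\Big(\frac{\Mx}{m}+\frac1{2-h\Mx}\Big).
\]
The lower bound involving $\Mx/m$ requires a non-Gaussian target. It implies that our Wasserstein mixing time is optimal for LMC with a constant step size.

Third, we remove convexity. Under a log-Sobolev inequality with constant $\alpha$ and a Lipschitz gradient, $\widetilde O((\Mx/\alpha)^{3/2}\sqrt p/\eps)$ iterations give Kullback--Leibler error $\eps^2$.

\subsection{Related work}

Nonasymptotic Wasserstein bounds for LMC were first obtained by coupling \cite{Dal17,DM19}. Durmus, Majewski and Miasojedow \cite{DMM19} sharpened them by viewing the algorithm as a splitting of a gradient flow into a gradient step and a heat step; see also \cite{Wib18}. We follow their framework, and our gain comes from a negative term that is discarded there. Trace-type constants appear in \cite{FMZ22,DK26}.

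A bias linear in $h$ was long known only under third-order smoothness \cite{DM19,MFWB22,LZT22,DK26}. Pedrotti and Whalley \cite{PW26} removed this assumption for $\W$ by a martingale and coboundary decomposition of the local error. Tracking traces in their proof would probably also give the order of our Wasserstein upper bound for $h\le1/\Mx$. Our argument is different, and their paper does not address relative entropy, larger steps or nonconvex potentials. Xin and Zhang \cite{XZ26} obtained a near-linear Wasserstein bias involving averaged curvature for the Moreau--Yosida algorithm, under a stronger step-size restriction. Chen, Pedrotti and Whalley \cite{CPW26} gave refined bounds near Gaussian targets, and an example in which the bias of the mean grows with the dimension. Our lower bound also acts through the mean.

Under a Lipschitz gradient alone, the best Kullback--Leibler guarantees for LMC that we know have a bias term of order $hp$. They are due to \cite{DMM19} for convex potentials and to Vempala and Wibisono \cite{VW19} under a log-Sobolev inequality. Other discretizations can be faster \cite{SL19}; our optimality statements concern LMC only.

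\subsection{Organization of the paper}

Section~\ref{sec:main} states the finite-time bounds, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:bias} presents the two-sided bounds on the bias, and Section~\ref{sec:lsi} treats nonconvex potentials. Section~\ref{sec:concl} concludes. The remaining proofs are in Section~\ref{sec:post}.

\subsection{Notation and conventions}

We write $|\cdot|$ for the Euclidean norm and $\|X\|_q=(\E|X|^q)^{1/q}$. The set of laws with finite second moment is $\mathcal P_2$, and all initial laws belong to it. We normalize $f$ so that $\pi=e^{-f}$, and set
\[
V(\rho)=\int f\,d\rho,\quad H(\rho)=\int\rho\log\rho,\quad G(\rho)=\int|\nabla f|^2d\rho,\quad \K(\rho)=\mathrm{KL}(\rho\|\pi)=V(\rho)+H(\rho).
\]
The gradient of $f$ is always $\Mx$-Lipschitz, so $\nabla^2f$ exists almost everywhere. As in \cite{DK26}, $\Mav=p^{-1}\sum_jM_j$, where $M_j$ is the least constant such that $f(\theta+ae_j)\le f(\theta)+a\,\partial_jf(\theta)+M_ja^2/2$ for all $\theta$ and $a$. The upper bounds use $\Mav$ only through the inequality $\Delta f\le p\Mav$ a.e., and they remain valid if $\Mx$ and $\Mav$ are replaced by upper estimates. We put $\kx=\Mx/m$ and $\kav=\Mav/m$. In the proofs we abbreviate
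\[
M=\Mx,\qquad x=h\Mx,\qquad T(\theta)=\theta-h\nabla f(\theta),
\]
and we let $\tau=p\Mav$ if $f$ is convex and $\tau=p\Mx$ otherwise.

We use three classical facts. If $f$ is convex, then \cite[Theorem 2.1.5]{Nes04}
\begin{equation}\label{coco}
f(y)\ge f(\theta)+\nabla f(\theta)^\top(y-\theta)+\frac1{2M}|\nabla f(y)-\nabla f(\theta)|^2 .
\end{equation}
If $f$ is $m$-strongly convex, then $T$ is Lipschitz with constant $\varrho=\max(1-mh,\,x-1)$, and Talagrand's inequality $m\W^2(\rho,\pi)\le2\K(\rho)$ holds \cite{OV00}.

\section{Finite-time bounds for Langevin Monte Carlo}\label{sec:main}

The algorithm is the recursion
\[
\vartheta_{k+1}=\vartheta_k-h_k\nabla f(\vartheta_k)+\sqrt{2h_k}\,\xi_k,
\]
where the $\xi_k$ are independent standard Gaussian vectors, independent of $\vartheta_0$. Except in Section~\ref{sec:var}, $h_k=h$. We denote by $\nu^+$ the law obtained from $\nu$ after one step.

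\subsection{The main result for a constant step size}

\begin{theorem}\label{th:1}
Let $f$ be $m$-strongly convex, $m\ge0$, with $\Mx$-Lipschitz gradient, and let $0<h\le1/\Mx$. For all $\nu,\sigma\in\mathcal P_2$ with $\K(\sigma)<\infty$,
\begin{equation}\label{evi}
\W^2(\nu^+,\sigma)\le(1-mh)\W^2(\nu,\sigma)+2h\{\K(\sigma)-\K(\nu^+)\}+\frac{16}3h^3\Mx\Mav p .
\end{equation}
If $m>0$, then for every $k\ge0$,
\begin{align}
\W^2(\nu_k,\pi)&\le e^{-2mkh}\,\W^2(\nu_0,\pi)+\frac{8h^2\Mx\Mav p}{3m},\label{w2}\\
\K(\nu_{k+1})&\le \frac{e^{-2mkh}}{2mh^2}\,\W^2(\nu_0,\nu_1)+\frac83h^2\Mx\Mav p.\label{kl}
\end{align}
For every $m\ge0$ and $k\ge1$, the mixture $\bar\nu_k=k^{-1}\sum_{j=1}^k\nu_j$ satisfies
\begin{equation}\label{avg}
\K(\bar\nu_k)\le\frac{\W^2(\nu_0,\pi)}{2kh}+\frac83h^2\Mx\Mav p .
\end{equation}
\end{theorem}

The corresponding one-step inequality of \cite{DMM19} has remainder $2h^2\Mx p$, and that of \cite{DK26} has a remainder of order $h^2\Mav p$. Inequality \eqref{evi} gains one power of $h$ under the same assumptions. The Wasserstein bias in \eqref{w2} is also smaller, by a factor of order at least $\sqrt{\kx}$, than the one obtained in \cite[Theorem 2]{DK26} for a Lipschitz Laplacian.

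\subsection{Mixing time and comparison with prior work}

Assume that $\W(\nu_0,\pi)\le\eps_0\sqrt{p/m}$. By \eqref{w2}, we have $\W(\nu_k,\pi)\le\eps\sqrt{p/m}$ as soon as
\begin{equation}\label{mix}
mh=\frac{\eps}{2\sqrt{\kx\kav}}\wedge\frac1{\kx},\qquad
k\ge\Big\{\frac{2\sqrt{\kx\kav}}{\eps}\vee\kx\Big\}\log\frac{\sqrt3\,\eps_0}{\eps}.
\end{equation}
Table~\ref{tab} compares this with earlier results. The term $\sqrt{\kx\kav}/\eps$ is the geometric mean of the two terms in the rate of \cite{DK26}, so it never exceeds their maximum. In the correlated regression example of that paper, $\kx\asymp p$ and $\kav\asymp1$. For small $\eps$ we then need order $\sqrt p/\eps$ iterations, against $p/\eps$ from \cite{PW26}.

\begin{table}[h]\centering
\begin{tabular}{cccc}\toprule
\cite{DMM19}&\cite{DK26}&\cite{PW26}&Theorem~\ref{th:1}\\\midrule
$\kx/\eps^2$&$(\kav/\eps^2)\vee\kx$&$\kx/\eps$&$(\sqrt{\kx\kav}/\eps)\vee\kx$\\\bottomrule
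\end{tabular}
\caption{Iterations sufficient for a $\W$-error $\eps\sqrt{p/m}$, $\eps\le1$, up to constants and a logarithm.}\label{tab}
\end{table}

If the chain starts at the minimizer of $f$, then $\W^2(\nu_0,\nu_1)=2hp$. By \eqref{kl}, for $\eps\le1$, a total of $\widetilde O(\sqrt{\kx\kav\,p}/\eps)$ iterations gives $\K(\nu_k)\le\eps^2$, and hence total variation error at most $\eps$. The rate in \cite{DMM19} is $\kx p/\eps^2$. For merely convex $f$, \eqref{avg} improves the dependence on the accuracy from $\eps^{-4}$ to $\eps^{-3}$.

\subsection{Variable step sizes}\label{sec:var}

Decreasing steps remove the factor $\log(1/\eps)$ from \eqref{mix}. The schedule below adapts that of \cite[Proposition 1]{DK26}.

\begin{proposition}\label{prop:var}
Let $m>0$ and $\W^2(\nu_0,\pi)\le\eps_0^2p/m$. Set $k_0=\lceil\frac{\kx}2\log_+(\eps_0^2\kx/\kav)\rceil$ and $h_k=2/(2\Mx+m(k-k_0)_+)$. Then
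\[
\W(\nu_k,\pi)\le\frac{5\sqrt{\kx\kav}}{2\kx+k-k_0}\sqrt{\frac pm},\qquad k\ge k_0 .
\]
\end{proposition}

\section{Proof of Theorem~\ref{th:1}}\label{sec:proof}

The proof uses three lemmas, which are proved in Section~\ref{sec:post}. For $\rho_0\in\mathcal P_2$, let $\rho_s=\rho_0*\mathcal N(0,2s\Id)$ and
\[
I_s=\int|\nabla\log\rho_s|^2d\rho_s,\qquad U=2\int_0^hsI_s\,ds .
\]
The function $I_s$ is nonincreasing and at most $p/(2s)$; see Section~\ref{sec:lem}. We take the following properties of the heat flow from \cite[Theorems 8.3.1, 11.1.4 and 11.2.8]{AGS08}. For $\sigma\in\mathcal P_2$ of finite entropy and $0<s\le h$,
\begin{gather}
\W^2(\rho_h,\sigma)\le\W^2(\rho_0,\sigma)+2\int_0^h\{H(\sigma)-H(\rho_t)\}\,dt,\notag\\
H(\rho_s)-H(\rho_h)=\int_s^hI_t\,dt,\qquad \W^2(\rho_0,\rho_h)\le h\int_0^hI_t\,dt.\label{heat}
\end{gather}
The first two and Fubini's theorem give
\begin{equation}\label{heatevi}
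\W^2(\rho_h,\sigma)\le\W^2(\rho_0,\sigma)+2h\{H(\sigma)-H(\rho_h)\}-U .
\end{equation}
The analysis in \cite{DMM19} drops $U$. We show that it cancels the leading part of the error, in combination with a negative term produced by the gradient step.

\begin{lemma}[Gradient step]\label{lem:grad}
If $f-m|\cdot|^2/2$ is convex for some $m\in\mathbb R$, then for all $h>0$ and all $\theta,y$,
\begin{equation}\label{grad1}
|T\theta-y|^2\le(1-mh)|\theta-y|^2+2h\{f(y)-f(\theta)\}+h^2|\nabla f(\theta)|^2 .
\end{equation}
If moreover $m\ge0$ and $x\le1$, then
\begin{equation}\label{grad2}
|T\theta-y|^2\le(1-mh)|\theta-y|^2+2h\{f(y)-f(T\theta)\}-h^2|\nabla f(T\theta)|^2 .
\end{equation}
\end{lemma}

Take $\rho_0=T_\#\nu$, so that $\rho_h=\nu^+$. Integrate \eqref{grad2} against an optimal coupling of $\nu$ and $\sigma$, and add \eqref{heatevi}. With $\Gamma=2h\{V(\rho_h)-V(\rho_0)\}$, we obtain
\begin{equation}\label{rem}
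\W^2(\nu^+,\sigma)\le(1-mh)\W^2(\nu,\sigma)+2h\{\K(\sigma)-\K(\nu^+)\}+\Gamma-U-h^2G(\rho_0).
\end{equation}
It remains to compare $\Gamma$ with $U+h^2G(\rho_0)$, without any regularity assumption on $\rho_0$. The first ingredient is that $U$ controls the distance travelled by the heat flow.

\begin{lemma}[Time reversal]\label{lem:rev}
For every $\rho_0\in\mathcal P_2$ and $0\le t\le2h$, we have $\W^2(\rho_0,\rho_t)\le4U$.
\end{lemma}

Combined with a variational lower bound on the Fisher information, this gives the central estimate. It does not require $f$ to be convex.

\begin{lemma}[Cancellation]\label{lem:key}
For every $\rho_0\in\mathcal P_2$ we have $\Gamma\le2h^2\tau$. If $x\le1/2$, then
\[
U+h^2G(\rho_0)\ge(1-2x)\Big(\Gamma-\frac43xh^2\tau\Big).
\]
\end{lemma}

If $x\le1/2$, the remainder $\Gamma-U-h^2G(\rho_0)$ in \eqref{rem} is therefore at most $2x\Gamma+\frac43xh^2\tau\le\frac{16}3xh^2\tau$. If $x>1/2$, it is at most $\Gamma\le4xh^2\tau$. This proves \eqref{evi}.

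Now take $\sigma=\pi$. Talagrand's inequality yields
\begin{equation}\label{rec}
(1+mh)\W^2(\nu^+,\pi)\le(1-mh)\W^2(\nu,\pi)+\frac{16}3h^3M\tau .
\end{equation}
Iterating, and using $(1-mh)/(1+mh)\le e^{-2mh}$, we get \eqref{w2}.

For \eqref{kl}, put $a=\W(\nu_{k+1},\pi)$ and $d=\W(\nu_k,\nu_{k+1})$. Since $T$ is $(1-mh)$-Lipschitz, $d\le e^{-mkh}\W(\nu_0,\nu_1)$. By \eqref{evi}, the triangle inequality and Young's inequality,
\[
2h\K(\nu_{k+1})-\frac{16}3h^3M\tau\le(1-mh)(a+d)^2-a^2\le\frac{d^2}{mh},
\]
which is \eqref{kl}. Finally, \eqref{avg} follows by summing \eqref{evi} with $\sigma=\pi$ and using the convexity of $\K$. \qed

\section{The bias on the whole stability range}\label{sec:bias}

Let $m>0$ and $0<h<2/\Mx$. Then $\varrho<1$, so the chain has a unique invariant law $\pi_h\in\mathcal P_2$, and
\[
\W(\nu_k,\pi)\le\varrho^k\,\W(\nu_0,\pi_h)+\W(\pi_h,\pi).
\]
For $h\ge2/\Mx$ the chain has no invariant law when $f$ is a quadratic with largest curvature $\Mx$. Working directly with $\pi_h$ lets us reach this threshold and improves the constants.

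\begin{theorem}\label{th:2}
Let $f$ be $m$-strongly convex, $m>0$, with $\Mx$-Lipschitz gradient. For every $0<h<2/\Mx$,
\begin{align}
m\W^2(\pi_h,\pi)\le\K(\pi_h)+\frac m2\W^2(\pi_h,\pi)&\le\frac{(h\Mx\wedge1)\,h\Mav p}{2-h\Mx},\label{b1}\\
\W(\pi_h,\pi)&\le h\sqrt{\Mav p}\,\Big(2\sqrt{\kx}+\frac1{\sqrt{2-h\Mx}}\Big).\label{b2}
\end{align}
If $h<1/\Mx$, then also
\begin{equation}\label{b3}
\K(\pi_h)+\frac m2\W^2(\pi_h,\pi)\le\frac{h^2}{2(1-h\Mx)}\int\|\nabla^2f\|_{\mathsf F}^2\,d\pi_h .
\end{equation}
\end{theorem}

For $h\le1/\Mx$, inequality \eqref{b1} is \eqref{PW} with $36\Mx^2$ replaced by $\Mx\Mav$. In \eqref{b3} the curvature is averaged over space as well as over directions, and $\Mx$ enters only through the product $h\Mx$.

To state the converse, let $\mathcal C$ be the class of $m$-strongly convex potentials on $\mathbb R^p$ with global smoothness at most $\Mx$ and average smoothness at most $\Mav$.

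\begin{theorem}\label{th:3}
There is a universal constant $c>0$ with the following property. Let $p\ge2$, $0<8m\le\Mav\le\Mx$ and $\Mx+(p-1)m\le p\Mav$. For every $0<h<2/\Mx$,
\[
\sup_{f\in\mathcal C}\K(\pi_h)\ge c\,\frac{h^2\Mx\Mav p}{2-h\Mx},\qquad
\sup_{f\in\mathcal C}\W^2(\pi_h,\pi)\ge c\,h^2\Mav p\Big(\kx+\frac1{2-h\Mx}\Big).
\]
\end{theorem}

The inequalities $\Mav\le\Mx$ and $\Mx+(p-1)m\le p\Mav$ hold for the exact constants of every potential. Some gap between $\Mav$ and $m$ is needed, because $\Mav=m$ forces $\pi$ to be an isotropic Gaussian.

Theorem~\ref{th:3} shows that $\Mx$ cannot be replaced by $\Mav$ in \eqref{w2}. It also shows that \eqref{mix} is optimal up to a constant factor when $\eps\le\eps_0/2$. Indeed, suppose that some $h$ and $k$ guarantee $\W(\nu_j,\pi)\le\eps\sqrt{p/m}$ for all $j\ge k$, all $f\in\mathcal C$ and all $\nu_0$ with $\W(\nu_0,\pi)\le\eps_0\sqrt{p/m}$. Stability forces $mh<2/\kx\le1/4$, and Theorem~\ref{th:3} forces $mh\lesssim\eps/\sqrt{\kx\kav}$. Taking $f=m|\cdot|^2/2$ and $\nu_0$ a translate of $\pi$, and comparing means, we get $(1-mh)^k\eps_0\le\eps$. Hence $k\gtrsim\{(\sqrt{\kx\kav}/\eps)\vee\kx\}\log(\eps_0/\eps)$.

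\section{Error bounds under a log-Sobolev inequality}\label{sec:lsi}

We now allow $f$ to be nonconvex, and assume that for some $\alpha>0$
\begin{equation}\label{lsi}
\K(\rho)\le\frac1{2\alpha}\int\Big|\nabla\log\frac\rho\pi\Big|^2d\rho\qquad\text{for all densities }\rho .
\end{equation}

\begin{theorem}\label{th:4}
Let $\nabla f$ be $\Mx$-Lipschitz, let \eqref{lsi} hold, and put $\varkappa=\Mx/\alpha$. If $0<h\le1/\Mx$, then for every $k\ge0$,
\[
\W^2(\nu_k,\pi)\le3\varkappa\,e^{-\alpha kh/4}\,\W^2(\nu_0,\pi)+36\varkappa^2h^2\Mx p .
\]
For every $k\ge2/(h\Mx)$,
\[
\K(\nu_k)\le6\Mx e^{-\alpha kh/4}\,\W^2(\nu_0,\pi)+\Big(60\varkappa+12\log\frac2{h\Mx}\Big)h^2\Mx^2p .
\]
\end{theorem}

Under the same assumptions, the bias term in \cite{VW19} is of order $\varkappa h\Mx p$. Theorem~\ref{th:4} thus lowers the iteration count for $\K(\nu_k)\le\eps^2$ from $\widetilde O(\varkappa^2p/\eps^2)$ to $\widetilde O(\varkappa^{3/2}\sqrt p/\eps)$. The proof uses the freedom to choose $\sigma$ in the one-step inequality.

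\section{Conclusion}\label{sec:concl}

For strongly log-concave targets and $h\le1/\Mx$, the worst-case error of LMC is governed by the geometric mean of the global and average smoothness constants. This is true both in Wasserstein distance and in relative entropy, and higher-order smoothness is not needed. We have not determined whether the power of $\varkappa$ and the logarithm in Theorem~\ref{th:4} are necessary. Analogous bounds in R\'enyi divergence, and lower bounds for arbitrary step-size schedules, are also left open.

\section{Postponed proofs}\label{sec:post}

\subsection{Proofs of the lemmas}\label{sec:lem}

\begin{proof}[Proof of Lemma~\ref{lem:grad}]
Inequality \eqref{grad1} is standard \cite[Lemma 2]{DK26}: expand the square and use $\nabla f(\theta)^\top(y-\theta)\le f(y)-f(\theta)-\frac m2|y-\theta|^2$. For \eqref{grad2}, put $g=\nabla f(\theta)$ and $g'=\nabla f(T\theta)$. By \eqref{coco}, $f(\theta)\ge f(T\theta)+hg^\top g'+|g-g'|^2/(2M)$. Hence
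\[
-2hf(\theta)+h^2|g|^2\le-2hf(T\theta)-h^2|g'|^2+\Big(h^2-\frac hM\Big)|g-g'|^2,
\]
and the last term is nonpositive when $x\le1$.
\end{proof}

For the other two lemmas, let $Y_s=Y_0+\sqrt2B_s$, where $Y_0\sim\rho_0$ and $B$ is an independent Brownian motion. Let $\mathcal G_t=\sigma(Y_s:s\ge t)$, and for $t>0$ set
\[
Z_t=-\nabla\log\rho_t(Y_t)=\frac1{2t}\E[Y_t-Y_0\mid Y_t]=\frac1{2t}\E[Y_t-Y_0\mid\mathcal G_t].
\]
Then $I_t=\E|Z_t|^2\le p/(2t)$. The Brownian bridge identity $\E[B_s\mid Y_0,\mathcal G_t]=(s/t)B_t$ gives, for $0<s\le t$,
\begin{equation}\label{mart}
\E[Y_s-Y_0\mid\mathcal G_t]=2sZ_t,\qquad\text{and therefore}\qquad\E[Z_s\mid\mathcal G_t]=Z_t .
\end{equation}
In particular $\E[Z_s^\top Z_t]=I_t$, and $I$ is nonincreasing.

\begin{proof}[Proof of Lemma~\ref{lem:rev}]
We use the classical time reversal of diffusions \cite{HP86}, which is elementary here. Fix $0<t\le h$, and for $0<s\le t$ put $N_s=Y_s-Y_t+2\int_s^tZ_r\,dr$. By \eqref{mart}, for $s\le s'\le t$,
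\[
\E[N_s-N_{s'}\mid\mathcal G_{s'}]=2(s-s')Z_{s'}+2(s'-s)Z_{s'}=0 .
\]
Thus $r\mapsto N_{t-r}$ is a continuous martingale for the filtration $(\mathcal G_{t-r})$, with quadratic covariation $2r\Id$. By L\'evy's theorem, $N_s\sim\mathcal N(0,2(t-s)\Id)$, independently of $Y_t$. It follows that $Y_s+2\int_s^tZ_r\,dr=Y_t+N_s$ has law $\rho_{2t-s}$. Since $\int_0^t\|Z_r\|_2\,dr<\infty$, we may let $s\to0$, and $Y_0+2\int_0^tZ_r\,dr$ has law $\rho_{2t}$. Hence
\[
\W^2(\rho_0,\rho_{2t})\le4\,\E\Big|\int_0^tZ_r\,dr\Big|^2=8\int_0^trI_r\,dr\le4U.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $g_s=\nabla f(Y_s)$, $G_s=\E|g_s|^2$ and $A_s=\E\Delta f(Y_s)\le\tau$. The heat equation gives $\Gamma=2h\int_0^hA_s\,ds\le2h^2\tau$. By Gaussian integration by parts and \eqref{mart}, for $0<r\le s$,
\begin{equation}\label{ibp}
\E[g_s^\top Z_r]=\E[g_s^\top Z_s]=A_s,\qquad\E[(g_s-g_r)^\top(Y_s-Y_r)]=2(s-r)A_s .
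\end{equation}
We also have
\begin{equation}\label{incr}
\E|g_s-g_r|^2\le2M\tau(s-r).
\end{equation}
For convex $f$ this follows from \eqref{ibp}, since \eqref{coco} implies $|g_s-g_r|^2\le M(g_s-g_r)^\top(Y_s-Y_r)$. Otherwise $\tau=pM$, and it follows from the Lipschitz condition.

For $0<r<h$, choose
\[
s=\sqrt{rh},\qquad\lambda=\frac h{2r},\qquad b=(1+\lambda)g_r-\lambda g_s .
\]
Then $\E|b|^2=(1+\lambda)G_r-\lambda G_s+\lambda(1+\lambda)\E|g_r-g_s|^2$. Put $D_r=2A_r-G_r$, which is bounded on $(0,h]$. The inequality $I_r\ge2\E[b^\top Z_r]-\E|b|^2$, together with \eqref{ibp} and \eqref{incr}, yields
\[
2rI_r\ge(2r+h)D_r-hD_{\sqrt{rh}}-2hM\tau\Big(1+\frac h{2r}\Big)\big(\sqrt{rh}-r\big).
\]
We integrate over $r\in(0,h)$. A change of variables shows that $h\int_0^hD_{\sqrt{rh}}\,dr=\int_0^h2rD_r\,dr$, so these two terms cancel. Moreover $\int_0^h(1+\frac h{2r})(\sqrt{rh}-r)\,dr=\frac23h^2$. Therefore
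\begin{equation}\label{Ulow}
U\ge\Gamma-h\int_0^hG_r\,dr-\frac43xh^2\tau .
\end{equation}
Let $u=\sqrt U$ and $w=h\sqrt{G(\rho_0)}+2xu$. By Lemma~\ref{lem:rev}, for $r\le h$,
\[
h\sqrt{G_r}\le h\sqrt{G(\rho_0)}+x\,\W(\rho_0,\rho_r)\le w .
\]
So \eqref{Ulow} gives $u^2+w^2\ge\Gamma-\frac43xh^2\tau$. The lemma now follows from
\[
U+h^2G(\rho_0)=u^2+(w-2xu)^2\ge(1-2x)(u^2+w^2).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:var}}

Let $r_k=m\W^2(\nu_k,\pi)/p$ and $\beta=\kx\kav$. By \eqref{w2} with $h=1/\Mx$, we have $r_{k_0}\le(1+\frac83)\kav/\kx\le25\beta/(2\kx)^2$. For $k\ge k_0$ put $n=2\kx+k-k_0\ge2$, so that $mh_k=2/n$. If $r_k\le25\beta/n^2$, then \eqref{rec} gives
\[
(n+2)r_{k+1}\le(n-2)r_k+\frac{128\beta}{3n^2}\le\frac{25\beta(n-\frac14)}{n^2}\le\frac{25\beta(n+2)}{(n+1)^2}.
\]
The claim follows by induction. \qed

\subsection{Proof of Theorem~\ref{th:2}}

Take $\rho_0=T_\#\pi_h$, so that $\rho_h=\pi_h$. Write $G=G(\pi_h)$, $A=\int\Delta f\,d\pi_h$ and $I=I_h$. By \eqref{ibp} and the Cauchy--Schwarz inequality, $I\ge A^2/G\ge2A-G$.

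\medskip\noindent\emph{Proof of \eqref{b1} and \eqref{b3}.}
The first inequality in \eqref{b1} is Talagrand's. Add \eqref{grad1}, integrated against an optimal coupling of $\pi_h$ and $\pi$, to \eqref{heatevi} with $\sigma=\pi$. Since $U\ge h^2I$, we get
\begin{equation}\label{stat}
\K(\pi_h)+\frac m2\W^2(\pi_h,\pi)\le\frac h2(G-I).
\end{equation}
The descent inequality $f(T\theta)\le f(\theta)-h(1-x/2)|\nabla f(\theta)|^2$ and Lemma~\ref{lem:key} give $h(1-x/2)G\le V(\rho_h)-V(\rho_0)\le h\tau$. Thus
\begin{equation}\label{Gb}
G\le\frac{2\tau}{2-x},
\end{equation}
which proves \eqref{b1} for $x\ge1$.

Let $x<1$. Then $T$ is bi-Lipschitz and is the gradient of a convex function, so it is an optimal transport map and $\W^2(\rho_0,\pi_h)=h^2G$. By Jensen's inequality, $H(\rho_s)\le H(\rho_0)$. Using \eqref{heat} and the change of variables formula, we find
\begin{equation}\label{logdet}
hG\le\int_0^hI_s\,ds\le H(\rho_0)-H(\pi_h)=-\int\log\det(\Id-h\nabla^2f)\,d\pi_h .
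\end{equation}
The eigenvalues $t$ of $h\nabla^2f$ lie in $[0,x]$, where
\[
-\log(1-t)\le t+\frac{t^2}{2(1-x)}\qquad\text{and}\qquad-\log(1-t)\le\frac t{\sqrt{1-x}} .
\]
(For the second, put $1-t=e^{-2a}$ and use $a\le\sinh a$.) Since $\frac h2(G-I)\le h(G-A)$, the first inequality and \eqref{logdet} prove \eqref{b3}. The second gives $A^2\ge(1-x)G^2$, hence $G-I\le xG$. Together with \eqref{stat} and \eqref{Gb}, this proves \eqref{b1}.

\medskip\noindent\emph{Proof of \eqref{b2}.}
For $x\le1$ this follows from \eqref{b1}, so let $1<x<2$. The chain may now oscillate, and we study the midpoints of its gradient steps. Let $X\sim\pi_h$ and $X'=TX+\sqrt{2h}\,\xi\sim\pi_h$. Put $g=\nabla f(X)$, $g'=\nabla f(X')$, $\bar g=(g+g')/2$ and $S=\E|g-g'|^2$. Then
\[
\E[g^\top g']=G-\frac S2,\qquad\E|\bar g|^2=G-\frac S4,\qquad\sqrt{2h}\,\E[\xi^\top g']=2hA .
\]
Taking expectations in \eqref{coco} with $(\theta,y)=(X',X)$ gives $0\ge h(G-S/2)-2hA+S/(2M)$. Since $1/(2M)\ge h/4$, we deduce that $\E|\bar g|^2\le2\tau$.

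Define
\[
Q=X-\frac h2g,\qquad\widetilde Q=Q+\sqrt{2h}\,\xi=X'+\frac h2g,\qquad Q'=X'-\frac h2g'=\widetilde Q-h\bar g,
\]
and let $\mu$ and $\tilde\mu$ be the laws of $Q$ and $\widetilde Q$. Note that $Q'\sim\mu$. Let $Y\sim\pi$ be optimally coupled with $\widetilde Q$. Average \eqref{coco} over $\theta\in\{X,X'\}$ with $y=Y$, and use $|g-\nabla f(Y)|^2+|g'-\nabla f(Y)|^2\ge\frac12|g-g'|^2$. Because $\E[g^\top(\widetilde Q-X)+g'^\top(\widetilde Q-X')]=-hS/4$, we obtain
\[
\E[\bar g^\top(\widetilde Q-Y)]\ge V(\pi_h)-V(\pi)-\frac{hS}8\Big(1-\frac1x\Big).
\]
The descent inequality for the step $h/2$, the bound $S\le4G$ and the condition $x\le2$ give
\[
V(\mu)\le V(\pi_h)-\frac h2\Big(1-\frac x4\Big)G\le V(\pi_h)-\frac{hS}8\Big(1-\frac1x\Big).
\]
Hence $\E[\bar g^\top(\widetilde Q-Y)]\ge V(\mu)-V(\pi)$. Expanding $\E|Q'-Y|^2$, we get
\[
\W^2(\mu,\pi)\le\W^2(\tilde\mu,\pi)-2h\{V(\mu)-V(\pi)\}+2h^2\tau .
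\]
On the other hand, \eqref{heatevi} for the heat flow started at $\mu$, and the bound $V(\tilde\mu)\le V(\mu)+h\tau$, give
\[
\W^2(\tilde\mu,\pi)\le\W^2(\mu,\pi)-2h\K(\tilde\mu)+2h\{V(\mu)-V(\pi)\}+2h^2\tau .
\]
Adding the two inequalities yields $\K(\tilde\mu)\le2h\tau$. By Talagrand's inequality and $x>1$, $\W^2(\tilde\mu,\pi)\le4h\tau/m\le4h^2\tau\kx$. Finally $\W(\pi_h,\tilde\mu)\le\frac h2\sqrt G$, and \eqref{b2} follows from \eqref{Gb}. \qed

\subsection{Proof of Theorem~\ref{th:3}}

Here $\tau=p\Mav$ refers to the parameter of the class. Let $t=p(\Mav-m)/(M-m)\in[1,p]$ and $q=\lfloor t\rfloor\wedge(p-1)$. Then $q\ge1$,
\begin{equation}\label{q}
qM+(p-q)m\le\tau\qquad\text{and}\qquad q\ge\frac t2\ge\frac{7\tau}{16M}.
\end{equation}

\medskip\noindent\emph{A Gaussian target.}
The quadratic potential with Hessian $\mathrm{diag}(M\Id_q,m\Id_{p-q})$ belongs to $\mathcal C$. In each of the first $q$ coordinates, $\pi_h$ has variance $s/M$ with $s=2/(2-x)$. Since $(s-1)^2/s=x^2/(4-2x)$,
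\[
\K(\pi_h)\ge\frac q2(s-1-\log s)\ge\frac{qx^2}{8(2-x)},\qquad
\W^2(\pi_h,\pi)\ge\frac qM(\sqrt s-1)^2\ge\frac{qx^2}{8M(2-x)} .
\]
By \eqref{q}, it remains to find $f\in\mathcal C$ with $\W^2(\pi_h,\pi)\ge c\,qx^2/m$.

\medskip\noindent\emph{A non-Gaussian target.}
We couple one weakly curved coordinate to the variance of $q$ strongly curved ones. Below, $c$, $c_1$, $C$ and $C_0$ are positive universal constants that do not depend on the parameters $\delta\in(0,1/4]$ and $L\ge1$.

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$. For $z=(u,v)\in\mathbb R\times\mathbb R^q$, let
\[
\Psi(z)=\frac{u|v|^2}{\sqrt q}\,\chi\Big(\frac{|z|^2}{L^2q}\Big).
\]
The product rule gives $\|\nabla^2\Psi(z)\|_{\rm op}\le C_0|z|/\sqrt q$, and $\Psi$ vanishes for $|z|\ge2L\sqrt q$. Put $\epsilon=\delta/(2C_0L)$ and $\Phi(z)=|z|^2/2+\epsilon\Psi(z)$. Then $\epsilon\|\nabla^2\Psi\|_{\rm op}\le\delta$ and $\epsilon|\nabla\Psi(z)|\le\delta|z|$. With $a=2m$ and $b=M/2\ge a$, define
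\[
f(\theta)=\Phi\big(\sqrt a\,\theta_1,\sqrt b\,\theta_2,\dots,\sqrt b\,\theta_{q+1}\big)+\frac m2\sum_{j>q+1}\theta_j^2 .
\]
The Hessian of the first block lies between $\frac12$ and $\frac32$ times $\mathrm{diag}(a,b\Id_q)$. In particular $\sum_jM_j\le3m+\frac34qM+(p-q-1)m\le\tau$, by \eqref{q} and $M\ge8m$. So $f\in\mathcal C$.

In the variables $(u,v)$, the first block of the chain is
\begin{equation}\label{chain}
u'=u-\eta_1\partial_u\Phi(z)+\sqrt{2\eta_1}\,\xi_u,\qquad v'=v-\eta\nabla_v\Phi(z)+\sqrt{2\eta}\,\xi_v,
\end{equation}
with $\eta_1=ha\le\eta=x/2<1$. Let $z_1$ have its invariant law, and let $z_0$ have density proportional to $e^{-\Phi}$, the two being optimally coupled. We apply \eqref{b1} to the first block, whose smoothness is at most $3b/2$ and whose Laplacian is at most $3qb$. The Kullback--Leibler divergence is invariant under rescaling, so the divergence of the law of $z_1$ from that of $z_0$ is at most $9q\eta^2$. As $\Phi$ is $\frac12$-strongly convex, Talagrand's inequality gives $\|z_1-z_0\|_2\le6\eta\sqrt q$.

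We also need $\|z_0\|_4+\|z_1\|_4\le C\sqrt q$. For $z_0$, this follows from $z^\top\nabla\Phi(z)\ge|z|^2/2$ and the identities
\[
\E[z_0^\top\nabla\Phi(z_0)]=q+1,\qquad\E[|z_0|^2z_0^\top\nabla\Phi(z_0)]=(q+3)\E|z_0|^2 .
\]
The norm $\|z_1\|_4$ is finite because $T$ is a strict contraction. Unroll the linear part of \eqref{chain} along a stationary trajectory. Each of $u$ and $v$ is then the sum of a centered Gaussian vector with covariance at most $2\Id$ and a convex combination of past values of the corresponding component of $-\epsilon\nabla\Psi$. Hence $\|z_1\|_4\le C\sqrt q+2\delta\|z_1\|_4$, as required.

Write $\mathsf b[\phi]=\E\phi(z_1)-\E\phi(z_0)$. Integrating $\nabla\phi$ along the segment $[z_0,z_1]$ shows that, for $j\in\{1,2\}$,
\begin{equation}\label{bphi}
|\nabla\phi(z)|\le\Lambda|z|^j\ \text{ for all }z\qquad\Longrightarrow\qquad|\mathsf b[\phi]|\le C\Lambda\,\eta\,q^{(j+1)/2}.
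\end{equation}

Stationarity of $|v|^2$ in \eqref{chain} gives $\E[v_1^\top\nabla_v\Phi(z_1)]=q+\frac\eta2\E|\nabla_v\Phi(z_1)|^2$, whereas $\E[v_0^\top\nabla_v\Phi(z_0)]=q$. By the Cauchy--Schwarz inequality, $\E|\nabla_v\Phi(z_1)|^2\ge q^2/\E|v_1|^2\ge cq$. Therefore
\[
\mathsf b[|v|^2]+\mathsf b[\epsilon v^\top\nabla_v\Psi]\ge c\,\eta q .
\]
The gradient of $\epsilon v^\top\nabla_v\Psi$ has norm at most $2\delta|z|$, so the second term is at most $C\delta\eta q$ in absolute value by \eqref{bphi}. We fix a small universal $\delta$ and obtain $\mathsf b[|v|^2]\ge c_1\eta q$.

Next, $\E\partial_u\Phi(z_1)=\E\partial_u\Phi(z_0)=0$, so $\mathsf b[u]=-\epsilon\,\mathsf b[\partial_u\Psi]$. The function $R=\partial_u\Psi-|v|^2/\sqrt q$ vanishes for $|z|\le L\sqrt q$ and satisfies $|\nabla R|\le C|z|/\sqrt q$. Hence $|\nabla R|\le C|z|^2/(Lq)$ everywhere, and \eqref{bphi} gives $|\mathsf b[R]|\le C\eta\sqrt q/L$. For a large universal $L$, we conclude that $|\mathsf b[u]|\ge\epsilon c_1\eta\sqrt q/2$, where $\epsilon$ is now universal as well. The Wasserstein distance dominates the distance between the means, so
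\[
\W^2(\pi_h,\pi)\ge\frac{\mathsf b[u]^2}{a}\ge\frac{\epsilon^2c_1^2}{32}\cdot\frac{qx^2}m .
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:4}}

Here we take $\tau=pM$ throughout. Inequality \eqref{lsi} implies Poincar\'e's inequality and Talagrand's inequality $\alpha\W^2(\cdot,\pi)\le2\K$ \cite{OV00}. For $Y\sim\pi$ we have $p^2=(\E[\nabla f(Y)^\top(Y-\E Y)])^2\le Mp\cdot p/\alpha$, so $\varkappa\ge1$.

\medskip\noindent\emph{The one-step inequality.}
Use \eqref{grad1} with $m=-M$, followed by the descent inequality. This gives \eqref{rem} with $m=-M$ and with remainder $\Gamma-U-h^2(1-x)G(\nu)$. If $x\ge1/5$, this remainder is at most $\Gamma\le10xh^2\tau$. Let $x<1/5$. Since $G(\rho_0)\le(1+x)^2G(\nu)$, we have $(1-x)G(\nu)\ge(1-3x)G(\rho_0)$. Lemma~\ref{lem:key} and the inequality $(1-3x)(1-2x)\ge1-5x$ then bound the remainder by $5x\Gamma+\frac43xh^2\tau$. In both cases,
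\begin{equation}\label{evi2}
\W^2(\nu^+,\sigma)\le(1+x)\W^2(\nu,\sigma)+2h\{\K(\sigma)-\K(\nu^+)+6x^2p\}.
\end{equation}

\medskip\noindent\emph{The Wasserstein bound.}
Following the analysis of weakly convex optimization in \cite{DD19}, we use the Moreau envelope
\[
\mathcal E(\nu)=\inf_{\sigma\in\mathcal P_2}\{\K(\sigma)+M\W^2(\nu,\sigma)\}
\]
as a Lyapunov function. Multiply \eqref{evi2} by $M$, add $\K(\sigma)$ and minimize over $\sigma$. This yields
\begin{equation}\label{env}
\mathcal E(\nu^+)+2x\K(\nu^+)\le(1+2x)\mathcal E(\nu)+12x^3p .
\end{equation}
Let $\K(\nu)<\infty$, and let $\sigma_t$ be the law at time $t$ of the Langevin diffusion started from $\nu$. Under \eqref{lsi}, $\K(\sigma_t)$ decreases continuously to zero, and
\[
\W(\nu,\sigma_t)\le\sqrt{2/\alpha}\,\big(\sqrt{\K(\nu)}-\sqrt{\K(\sigma_t)}\big);
\]
see \cite[proof of Theorem 1]{OV00}, and \cite[Theorem 11.2.8]{AGS08} for the regularity of the flow. Put $\lambda=2\varkappa/(1+2\varkappa)$ and choose $t$ with $\K(\sigma_t)=\lambda^2\K(\nu)$. Then
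\[
\mathcal E(\nu)\le\{\lambda^2+2\varkappa(1-\lambda)^2\}\K(\nu)=\lambda\K(\nu).
\]
Applied to $\nu^+$, this turns \eqref{env} into $(1+2x+\alpha h)\mathcal E(\nu^+)\le(1+2x)\mathcal E(\nu)+12x^3p$. Since $1+\alpha h/(1+2x)\ge1+\alpha h/3\ge e^{\alpha h/4}$ and $\mathcal E(\nu_0)\le M\W^2(\nu_0,\pi)$, we obtain
\[
\mathcal E(\nu_k)\le E_k:=Me^{-\alpha kh/4}\,\W^2(\nu_0,\pi)+12\varkappa x^2p .
\]
The triangle inequality and Talagrand's inequality give $\W^2(\nu,\pi)\le(1/M+2/\alpha)\mathcal E(\nu)\le3\mathcal E(\nu)/\alpha$. This proves the first claim.

\medskip\noindent\emph{The Kullback--Leibler bound.}
Let $n=\lceil1/(2x)\rceil$, so that $n\le3/(2x)\le k$, and write $\K_j=\K(\nu_j)$. Summing \eqref{env} over the last $n$ steps gives
\begin{equation}\label{window}
\frac1n\sum_{j=k-n+1}^k\K_j\le\Big(1+\frac1{2nx}\Big)E_{k-n}+6x^2p\le2E_{k-n}+6x^2p .
\end{equation}
We pass to the last iterate by the suffix-averaging argument of Shamir and Zhang \cite{SZ13}. Let $S_j$ be the average of $\K_{j+1},\dots,\K_k$ with weights proportional to $w_i=(1+x)^{-i}$. For $k-n<i\le k$, these weights differ by a factor of at most $(1+x)^{n-1}\le2$.

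Fix $k-n<j<k$. Apply \eqref{evi2} with $\sigma=\nu_j$ and $\nu=\nu_{i-1}$, multiply by $w_i$, and sum over $j<i\le k$. The Wasserstein terms telescope, and we get $S_j\le\K_j+6x^2p$. Now $S_{j-1}=\lambda_j\K_j+(1-\lambda_j)S_j$ with $0\le\lambda_j\le2/(k-j+1)$, so $S_j\le S_{j-1}+6\lambda_jx^2p$. Summing over $j$ and using \eqref{window},
\[
\K_k=S_{k-1}\le S_{k-n}+12x^2p\log n\le4E_{k-n}+12x^2p\,(1+\log n).
\]
Since $\alpha nh\le3/2$, $4e^{3/8}\le6$ and $\varkappa\ge1$, this is the second claim. \qed

\end{document}
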